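\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,mdframed}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[part]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[A variational Bourgain method]{A variational Bourgain method: sharp Lipschitz
truncation and dimension-free $K$-closedness}
\author{Claude}
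\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Sobolev function $f$ coincides with a $\lambda$-Lipschitz function outside
a set of measure at most $\|\nabla f\|_1/\lambda$. The constant $1$ is optimal. The result
holds for every norm on $\R^d$, on every complete manifold with nonnegative Bakry--\'Emery
curvature, and on the Wiener space. It gives the DeVore--Scherer interpolation theorem with
constant $3$ in all these settings. The proof replaces the Calder\'on--Zygmund decomposition
in Bourgain's method by a metric projection. The same idea gives dimension-free truncation
of divergence-free fields, and shows that the best constant in Moyart's $K$-closedness
theorem for operator-valued Sobolev spaces on $\T^d$ is of order $\sqrt d$.
\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction}

Our starting point is the theorem of DeVore and Scherer \cite{DS}. In its homogeneous first
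order form, on $\R^d$ or $\T^d$, it provides a constant $C_d$ such that
\begin{equation}\label{DS}
K_t(f,W_{1,1},W_{1,\infty})\le C_d\,K_t(\nabla f,L_1,L_\infty),\qquad t>0.
\end{equation}
In Pisier's language \cite{Pi}, gradients form a \emph{$K$-closed} subcouple of
$(L_1,L_\infty)$. Bourgain \cite{Bo} derived this from the Calder\'on--Zygmund
decomposition and duality, and Moyart \cite{Mo} has recently carried his method over to
operator-valued functions on $\T^d$. Another route is the \emph{Lipschitz truncation} of
Liu \cite{Liu} and Acerbi--Fusco \cite{AF}: for every $\lambda>0$ there is a
$\lambda$-Lipschitz function $g$ with
\begin{equation}\label{LT}
|\{f\ne g\}|\le C_d\,\lambda^{-1}\|\nabla f\|_1 .
\end{equation}

Both arguments use a doubling measure, as does Badr's extension of \eqref{DS} to manifolds
\cite{Ba}, and their constants depend on the dimension. The usual proof of \eqref{LT} goes
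through the weak type $(1,1)$ constant of the maximal operator, which for cubes tends to
infinity with $d$ \cite{Al}. On the Wiener space, Ambrosio, Bru\`e and Trevisan \cite{ABT}
obtained a quantitative Lipschitz approximation for $W_{1,p}$ with $p>1$, and Shaposhnikov
\cite{Sh} reached $|\nabla f|\in L\log L$. We recall a qualitative statement at $p=1$ being
attributed to G.~Alberti, but we know of no earlier form of \eqref{DS} or \eqref{LT} in
infinite dimensions.

Our main result is the optimal form of \eqref{LT}, which does not depend on the space at
all. Precise definitions are in Part~1.

\begin{mdframed}[skipabove=10pt]
\textbf{Theorem} (sharp Lipschitz truncation). \emph{Let $(\X,\mu)$ be $\R^d$ or $\T^d$
with an arbitrary norm, or a complete weighted Riemannian manifold with nonnegative
Bakry--\'Emery curvature, or the Wiener space. For every real Sobolev function $f$ and
every $\lambda>0$ there is a $\lambda$-Lipschitz function $g$ such that
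\[
\mu(f\ne g)\le\frac1{\lambda-\kappa}\int_\X(|\nabla f|-\kappa)_+\,d\mu,
\qquad 0\le\kappa<\lambda .
\]
The constant is optimal for all $\kappa$ and $\lambda$.}
\end{mdframed}

The case $\kappa=0$ extends to functions of bounded variation. The theorem also yields
Haj\l asz's pointwise inequality with universal bounds, and the following form of
\eqref{DS}.

\begin{mdframed}[skipabove=10pt]
\textbf{Corollary.} \emph{On each of these spaces, for every $t>0$,
\[
K_t(\nabla f,L_1,L_\infty)\le K_t(f,W_{1,1},W_{1,\infty})\le 3\,K_t(\nabla f,L_1,L_\infty).
\]}
\end{mdframed}

The proof, given in Part~2, uses no covering argument and no singular integral. For smooth
$f$ we take for $g$ the $\lambda$-Lipschitz function closest to $f$ in $L_2$. Then
$|\nabla g|=\lambda$ almost everywhere on $\{f\ne g\}$, and translation invariance, or
curvature, prevents the passage from $f$ to $g$ from increasing the gradient on average.

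In Part~3 we adapt the method to the Leray projection on $\T^d$, which is the setting of
\cite{Mo}. Let $H$ be the space of gradient fields, or the space of divergence-free fields
with mean zero. Truncations of such fields were constructed in \cite{BDS,Sc}, with
constants depending on $d$.

\begin{mdframed}[skipabove=10pt]
\textbf{Theorem.} \emph{For Hilbert-valued fields with the Euclidean norm, the sharp
truncation inequality holds inside $H$, up to an arbitrarily small error. Hence
$(H\cap L_1,H\cap L_\infty)$ is $K$-closed in $(L_1,L_\infty)$ with constant $3$.}
\end{mdframed}

For operator-valued fields we use the norms of \cite{Mo}, those of the direct sum of $d$
copies of $N=L_\infty(\T^d)\bar\otimes M$. Here $K$-closedness is Moyart's theorem, and what
is new is the exact order of the constant.

\begin{mdframed}[skipabove=10pt]
\textbf{Theorem.} \emph{For every finite von Neumann algebra $M$, the couple
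$(H\cap L_1,H\cap L_\infty)$ is $K$-closed in $(L_1(N^{\oplus d}),L_\infty(N^{\oplus d}))$
with constant $14\sqrt d$. For gradient fields no constant below $\sqrt d/4$ is possible.}
\end{mdframed}

Several ideas are borrowed. That a variational inequality can replace the
Calder\'on--Zygmund decomposition and remove the dimension is, as far as we recall, the idea
behind the recent weak type bound for the vector Riesz transform of Ouyang, Spector and
Stockdale \cite{OSS}. We cite that work from memory and use none of its results.
Estimating a projection through a semigroup that preserves the constraint goes back to
Brezis and Stampacchia \cite{BS}; see also the $BV$ estimates of \cite{DMSV}.
Lemma~\ref{saturation} is a form of the saturation of Kantorovich potentials \cite{EG}, and
the step from order preservation to $L_1$-contraction is due to Crandall and Tartar
\cite{CT}.

Two questions are not settled here. We do not know whether the operator-valued theorem
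becomes dimension-free for row and column norms of the gradient. Nor do we identify the
complex interpolation spaces between $W_{1,1}$ and $W_{1,\infty}$, asked for in \cite{Mo}.
Curc\u a \cite{Cu} has shown that on $\R^d$, $d\ge2$, they differ from the spaces $W_{1,p}$.

\part{Preliminaries}

\section{Interpolation and convexity}

\subsection{$K$-closedness}
For a compatible couple $(E_0,E_1)$, put
\[
K_t(u,E_0,E_1)=\inf\{\|u_0\|_{E_0}+t\|u_1\|_{E_1}:u=u_0+u_1\}.
\]
A subcouple $(A_0,A_1)$ is \emph{$K$-closed} with constant $C$ if
$K_t(u,A_0,A_1)\le CK_t(u,E_0,E_1)$ for all $u\in A_0+A_1$ and $t>0$. For a function or a
vector field $u$ on a measure space, we have
\begin{equation}\label{Kformula}
K_t(u,L_1,L_\infty)=\inf_{\kappa>0}\Big\{\int(|u|-\kappa)_+\,d\mu+t\kappa\Big\}.
\end{equation}

\subsection{Metric projections}
All Hilbert spaces are regarded as real Hilbert spaces. If $B$ is a nonempty closed convex
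set, the nearest point $\pi_Bu$ is the unique point of $B$ such that
\begin{equation}\label{VI}
\langle u-\pi_Bu,\ b-\pi_Bu\rangle\le0,\qquad b\in B.
\end{equation}
Put $\beta(u)=u-\pi_Bu$. The function $\frac12\|\beta(u)\|^2$ is convex and differentiable
with gradient $\beta(u)$, and
\begin{equation}\label{firm}
\|\beta(u)-\beta(v)\|^2\le\langle\beta(u)-\beta(v),\,u-v\rangle .
\end{equation}
These facts can be found in \cite{BC}.

\section{Sobolev spaces}

We consider three kinds of spaces $\X$, each with a distance $\rho$ and a measure $\mu$.
\begin{enumerate}[nosep]
\item[(N)] $\X$ is $\R^d$ or $\T^d$ with Lebesgue measure, and $\rho$ is induced by an
arbitrary norm $\|\cdot\|$. Then $|\nabla f|$ is the dual norm of the differential of $f$.
\item[(R)] $\X$ is a complete connected Riemannian manifold without boundary and
$\mu=e^{-V}\mathrm{vol}$, where $V$ is smooth and $\mathrm{Ric}+\mathrm{Hess}\,V\ge0$. This
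includes every measure $e^{-V}dx$ on $\R^d$ with $V$ smooth and convex.
\item[(W)] $\X=\R^{\mathbb N}$, $\mu$ is the product of standard Gaussian measures, and
$\rho(x,y)=\|x-y\|_{\ell_2}\in[0,\infty]$. Lipschitz functions are required to be Borel.
\end{enumerate}

Functions on $\X$ are real-valued. In cases (N) and (R), a \emph{Sobolev function} is a
locally integrable function with locally integrable gradient. In case (W), it is an element
of the completion of $\bigcup_nC_c^\infty(\R^n)$ for the norm $\|f\|_1+\|\nabla f\|_1$. We
write $W_{1,p}$ for the space of Sobolev functions with $|\nabla f|\in L_p(\mu)$, modulo
constants, normed by $\|\nabla f\|_p$. The \emph{variation} $\Var(f)$ is the infimum of
$\liminf\|\nabla f_n\|_1$ over sequences of Sobolev functions converging to $f$ in
$L_{1,\mathrm{loc}}$ (in $L_1$ in case (W)).

We use the following standard facts; see \cite{EGa}, \cite[Chapter 5]{Bog} and
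\cite[Chapter 3]{BGL}.
\begin{enumerate}[nosep]
\item[(S1)] A Lipschitz function $g$ is a Sobolev function with $|\nabla g|\le\Lip(g)$. The
gradient of a Sobolev function $u$ vanishes almost everywhere on $\{u=0\}$.
\item[(S2)] In cases (N) and (R), closed balls are compact, any two points are joined by a
minimizing geodesic, and Lipschitz functions are differentiable almost everywhere. Every
compactly supported Sobolev function is a limit of functions in $C_c^\infty$ for the norm
$\|f\|_1+\|\nabla f\|_1$.
\item[(S3)] In case (R), let $(T_s)$ be the semigroup on $L_2(\mu)$ generated by
$\Delta-\nabla V\cdot\nabla$. If $u,v$ are Lipschitz with compact support, then
$\Lip(T_su)\le\Lip(u)$ and
\[
\lim_{s\to0}s^{-1}\langle v,u-T_su\rangle=\int\nabla u\cdot\nabla v\,d\mu .
\]
\end{enumerate}

\part{Bourgain's method in variational form}

\section{The projection onto Lipschitz functions}

In this section $\X$ is of type (N) or (R), and $\lambda>0$ and $o\in\X$ are fixed. Let
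$\cC$ be the closed convex set of $\lambda$-Lipschitz functions in $L_2(\mu)$, and let
$\Pi=\pi_\cC$.

\begin{mdframed}[skipabove=10pt]
\begin{prop}\label{smooth}
If $f\in C_c^\infty(\X)$ and $0\le\kappa<\lambda$, then
\[
(\lambda-\kappa)\,\mu(f\ne\Pi f)\le\int(|\nabla f|-\kappa)_+\,d\mu .
\]
\end{prop}
\end{mdframed}

The proof requires three lemmas.

\begin{lemm}\label{comparison}
Let $u,v\in L_2$ and $c\ge0$. If $u\le v+c$, then $\Pi u\le\Pi v+c$.
\end{lemm}
\begin{proof}
Put $w=(\Pi u-\Pi v-c)_+\in L_2$. The functions $\Pi u-w=\min(\Pi u,\Pi v+c)$ and
$\Pi v+w=\max(\Pi v,\Pi u-c)$ belong to $\cC$. By \eqref{VI} we have
$\langle u-\Pi u,w\rangle\ge0\ge\langle v-\Pi v,w\rangle$. Therefore
\[
0\le\int\big(u-v-(\Pi u-\Pi v)\big)w\,d\mu
\le\int\big(c-(\Pi u-\Pi v)\big)w\,d\mu=-\|w\|_2^2. \qedhere
\]
\end{proof}

\begin{lemm}\label{mass}
If $u$ is bounded with compact support, then so is $\Pi u$, and
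$\int\Pi u\,d\mu=\int u\,d\mu$.
\end{lemm}
\begin{proof}
Choose $R$ such that $|u|\le\phi:=\lambda(R-\rho(\cdot,o))_+$. As $\pm\phi\in\cC$,
Lemma~\ref{comparison} gives $|\Pi u|\le\phi$. Let $\psi=\min(1,(R+2-\rho(\cdot,o))_+)$.
The function $\Pi u\pm\lambda\psi$ equals $\Pi u\pm\lambda$ on $\{\rho(\cdot,o)<R+1\}$ and
$\pm\lambda\psi$ on $\{\rho(\cdot,o)>R\}$. It is thus locally $\lambda$-Lipschitz, and it
belongs to $\cC$ because $\X$ is geodesic. By \eqref{VI},
$\int(u-\Pi u)\psi\,d\mu=0$. Finally, $\psi=1$ on the support of $u-\Pi u$.
\end{proof}

\begin{lemm}\label{saturation}
Let $f\in L_2$ and $g=\Pi f$. Then $|\nabla g|=\lambda$ almost everywhere on $\{f\ne g\}$.
\end{lemm}
\begin{proof}
Put $h=f-g$, and let $Z$ be the set of points at which $g$ is differentiable with
$|\nabla g|<\lambda$. Let $\chi\ge0$ be Lipschitz with compact support. For $s>0$ define
\[
g_s(x)=\inf_{y\in\X}\big\{g(y)+s\chi(y)+\lambda\rho(x,y)\big\}.
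\]
This function is $\lambda$-Lipschitz and $g\le g_s\le g+s\chi$, so $g_s\in\cC$.

Let $x\in Z$. There are $\eps,r>0$ such that $g(y)\ge g(x)-(\lambda-\eps)\rho(x,y)$ when
$\rho(x,y)\le r$. If $\rho(x,y)>r$, we apply this to the point at distance $r$ from $x$ on a
geodesic from $x$ to $y$, and we use the Lipschitz bound on the rest of the geodesic. In
both cases
\[
g(y)+\lambda\rho(x,y)\ge g(x)+\eps\min(\rho(x,y),r).
\]
On the other hand $\chi(x)-\chi(y)\le C\min(\rho(x,y),r)$ with
$C=\Lip(\chi)+\|\chi\|_\infty/r$. Hence $g_s(x)=g(x)+s\chi(x)$ as soon as $sC\le\eps$.

The functions $w_s=(g_s-g)/s$ thus satisfy $0\le w_s\le\chi$, and $w_s\to\chi$ pointwise on
$Z$ as $s\to0$. By \eqref{VI}, $\int hw_s\,d\mu\le0$. Dominated convergence gives
\[
\int_Zh\chi\,d\mu\le\int_{\X\setminus Z}|h|\chi\,d\mu .
\]
By density this holds for every nonnegative $\chi\in L_2$. The choice $\chi=h_+1_Z$ shows
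that $h\le0$ almost everywhere on $Z$. Replacing $f$ by $-f$, we get $h=0$ almost
everywhere on $Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
Put $g=\Pi f$ and $A=\{f\ne g\}$. By Lemma~\ref{mass}, $g$ has compact support and
$\mu(A)<\infty$.

\emph{Case \textup{(N)}.} For $u$ Lipschitz with compact support and $0<s<1$, put
\[
u^s(x)=\max\Big(u(x),\ \sup_{\|y\|\le s}u(x+y)-\kappa s\Big).
\]
The functions $(u^s-u)/s$ are nonnegative, uniformly bounded and supported in a fixed
compact set. As $s\to0$ they converge to $(|\nabla u|-\kappa)_+$ wherever $u$ is
differentiable.

We have $f\le f^s$, and $f(\cdot+y)\le f^s+\kappa s$ for $\|y\|\le s$. Since $\Pi$ commutes
with translations, Lemma~\ref{comparison} gives $g\le\Pi(f^s)$ and
$g(\cdot+y)\le\Pi(f^s)+\kappa s$. In other words $g^s\le\Pi(f^s)$. By Lemma~\ref{mass},
\[
\int(g^s-g)\,d\mu\le\int\big(\Pi(f^s)-\Pi f\big)\,d\mu=\int(f^s-f)\,d\mu .
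\]
Dividing by $s$ and letting $s\to0$, we obtain
\[
\int(|\nabla g|-\kappa)_+\,d\mu\le\int(|\nabla f|-\kappa)_+\,d\mu .
\]
By Lemma~\ref{saturation}, the left-hand side is at least $(\lambda-\kappa)\mu(A)$.

\emph{Case \textup{(R)}.} By (S3) we have $T_sg\in\cC$, so
$\langle f-g,g-T_sg\rangle\ge0$ by \eqref{VI}. Dividing by $s$ and letting $s\to0$ gives
$\int\nabla(f-g)\cdot\nabla g\,d\mu\ge0$. By (S1) the integrand vanishes almost everywhere
outside $A$. Lemma~\ref{saturation} then gives
\[
\lambda^2\mu(A)=\int_A|\nabla g|^2\,d\mu\le\lambda\int_A|\nabla f|\,d\mu
\le\lambda\kappa\,\mu(A)+\lambda\int(|\nabla f|-\kappa)_+\,d\mu. \qedhere
\]
\end{proof}

\section{Lipschitz truncation}

\begin{mdframed}[skipabove=10pt]
\begin{theo}\label{main}
Let $\X$ be of type \textup{(N)}, \textup{(R)} or \textup{(W)}, and let $\lambda>0$.
\begin{enumerate}[nosep]
\item If $f$ is a Sobolev function, there is a $\lambda$-Lipschitz function $g$ such that
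\begin{equation}\label{sharp}
(\lambda-\kappa)\,\mu(f\ne g)\le\int(|\nabla f|-\kappa)_+\,d\mu,\qquad0\le\kappa<\lambda .
\end{equation}
\item If $\Var(f)<\infty$, there is a $\lambda$-Lipschitz function $g$ with
$\lambda\,\mu(f\ne g)\le\Var(f)$.
\end{enumerate}
\end{theo}
\end{mdframed}

Case (W) is treated in the appendix. In the two other cases, put
\[
\delta(f)=\inf\{\mu(f\ne g):\Lip(g)\le\lambda\}.
\]

\begin{lemm}\label{lsc}
If real functions $f_n$ converge almost everywhere to a real function $f$, there is a
$\lambda$-Lipschitz function $g$ with $\mu(f\ne g)\le\liminf\delta(f_n)$. In particular
$\delta(f)\le\liminf\delta(f_n)$, and the infimum defining $\delta(f)$ is attained.
\end{lemm}
\begin{proof}
Let $m=\liminf\delta(f_n)$. If $m\ge\mu(\X)$, take $g=0$. Otherwise, pass to a subsequence
and choose $\lambda$-Lipschitz functions $g_n$ such that the sets $A_n=\{f_n\ne g_n\}$
satisfy $\mu(A_n)\to m$. By Fatou's lemma $\mu(\liminf A_n)\le m<\mu(\X)$. So there is a
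point $x$ at which $f_n(x)\to f(x)$ and $g_n(x)=f_n(x)$ for infinitely many $n$. By the
Arzel\`a--Ascoli theorem, a further subsequence of $(g_n)$ converges pointwise to a
$\lambda$-Lipschitz function $g$. Along it, $\{f\ne g\}\subset\liminf A_n$ up to a null set,
and Fatou's lemma concludes. For the last assertion, take $f_n=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in cases \textup{(N)} and \textup{(R)}]
Since $\delta(f)$ is attained, it suffices for (1) to prove, for each $\kappa$, that
\begin{equation}\label{delta}
(\lambda-\kappa)\,\delta(f)\le\int(|\nabla f|-\kappa)_+\,d\mu .
\end{equation}
By Proposition~\ref{smooth}, (S2) and Lemma~\ref{lsc}, this holds if $f$ has compact
support. For general $f$ and $\kappa>0$, put
\[
\phi_R=\kappa(R-\rho(\cdot,o))_+,\qquad f_R=\max(-\phi_R,\min(f,\phi_R)).
\]
Then $f_R$ is a compactly supported Sobolev function and
$|\nabla f_R|\le\max(|\nabla f|,\kappa)$. Hence
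$(|\nabla f_R|-\kappa)_+\le(|\nabla f|-\kappa)_+$. As $f_R\to f$ almost everywhere,
Lemma~\ref{lsc} gives \eqref{delta}. The case $\kappa=0$ follows by letting $\kappa\to0$.
Assertion (2) follows from this case, the definition of $\Var(f)$ and Lemma~\ref{lsc}.
\end{proof}

\begin{rem}
The constant in \eqref{sharp} is optimal. On $\R$, take $f(x)=\kappa x+\min(1,x_+/\eps)$,
for which the right-hand side equals $1$. If a $\lambda$-Lipschitz function $g$ agrees with
$f$ at $x\le0$ and at $y\ge\eps$, then $1+\kappa(y-x)\le\lambda(y-x)$. It follows that
$|\{f\ne g\}|\ge(\lambda-\kappa)^{-1}-\eps$.
\end{rem}

\section{Interpolation of Sobolev spaces}

In this section $\X$ is of any of the three types.

\begin{mdframed}[skipabove=10pt]
\begin{coro}\label{interp}
For every Sobolev function $f$ and every $t>0$,
\[
K_t(\nabla f,L_1,L_\infty)\le K_t(f,W_{1,1},W_{1,\infty})\le3\,K_t(\nabla f,L_1,L_\infty).
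\]
In particular $(W_{1,1},W_{1,\infty})_{1-1/p,\,p}=W_{1,p}$ for $1<p<\infty$, with constants
depending on $p$ only.
\end{coro}
\end{mdframed}
\begin{proof}
The first inequality is immediate. Let $\kappa>0$ and $E=\int(|\nabla f|-\kappa)_+\,d\mu$.
Apply Theorem~\ref{main} with $\lambda=3\kappa$. The set $A=\{f\ne g\}$ has measure at most
$E/(2\kappa)$, so by (S1)
\[
\|\nabla(f-g)\|_1\le\int_A(|\nabla f|+3\kappa)\,d\mu\le E+4\kappa\mu(A)\le3E .
\]
Thus $K_t(f,W_{1,1},W_{1,\infty})\le3(E+t\kappa)$, and \eqref{Kformula} gives the second
inequality. The last assertion follows from $(L_1,L_\infty)_{1-1/p,\,p}=L_p$.
\end{proof}

The next statement is Haj\l asz's pointwise inequality \cite{Ha} with universal bounds.

\begin{coro}
For every Sobolev function $f$ there is a measurable $G:\X\to[0,\infty]$ such that
\[
|f(x)-f(y)|\le\max(G(x),G(y))\,\rho(x,y)
\]
whenever $G(x)$, $G(y)$ and $\rho(x,y)$ are finite, and
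\[
\sup_{s>0}s\,\mu(G>s)\le4\|\nabla f\|_1,\qquad
\|G\|_p^p\le\frac{4^p}{1-2^{1-p}}\|\nabla f\|_p^p\quad(1<p<\infty).
\]
\end{coro}
\begin{proof}
For $k\in\mathbb Z$, let $A_k$ be the set $\{f\ne g\}$ of Theorem~\ref{main} for
$\lambda=2^k$. Put $G=\sup_k2^{k+1}1_{A_k}$, whose finite values are $0$ or powers of $2$.
If $2^k\ge\max(G(x),G(y))$, then $x,y\notin A_k$ and $|f(x)-f(y)|\le2^k\rho(x,y)$. This
proves the pointwise inequality. Taking $\kappa=0$ in \eqref{sharp},
\[
\mu(G>s)\le\sum_{2^{k+1}>s}2^{-k}\|\nabla f\|_1\le4s^{-1}\|\nabla f\|_1 .
\]
Taking $\kappa=2^{k-1}$,
\[
\|G\|_p^p\le\sum_k2^{(k+1)p}\mu(A_k)
\le2^{p+1}\int|\nabla f|\sum_{2^k<2|\nabla f|}2^{k(p-1)}\,d\mu ,
\]
and it remains to sum the geometric series.
\end{proof}

\part{Applications to the Leray projection on the torus}

\section{A penalized problem}

The torus carries its normalized measure. Let $\cK$ be a complex Hilbert space and
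$\cH=L_2(\T^d;\cK)^d$. Let $P$ be one of the two orthogonal projections on $\cH$ whose
symbols vanish at $0$ and are given for $n\ne0$ by
\[
P(n)=\frac{nn^{T}}{|n|^2}\qquad\text{or}\qquad P(n)=I-\frac{nn^{T}}{|n|^2}.
\]
We write $H$ for the space of integrable fields $f$ with $\widehat f(n)=P(n)\widehat f(n)$
for all $n$. In the first case $H$ is the space $\cG$ of gradients. In the second it is the
space $\cD$ of divergence-free fields with mean zero. The range of the Leray projection is
the sum of $\cD$ and the constant fields, on which the mean value is a contractive
projection in every $L_p$.

The essential point is that $\Delta P$ is a differential operator. Put
$\omega_{jk}(\nu)=\partial_k\nu_j-\partial_j\nu_k$. Then
\begin{equation}\label{local}
(-\Delta P\nu)_k=-\partial_k\dv\nu\quad(H=\cG),\qquad
(-\Delta P\nu)_k=\sum_j\partial_j\omega_{jk}(\nu)\quad(H=\cD).
\end{equation}
We call a function \emph{regular} if it is in $L_2$ together with its first derivatives.

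\begin{mdframed}[skipabove=10pt]
\begin{prop}\label{penal}
Let $B\subset\cH$ be bounded, closed, convex and invariant under translations, with
$0\in B$. Let $f\in H\cap\cH$ and $t>0$. There is $g\in H\cap\cH$ such that $h=f-g$ and
$\nu=g-\pi_Bg$ satisfy:
\begin{enumerate}[nosep]
\item $\|\nu\|_2\le t^{-1/2}\|f\|_2$ and $h=-t\Delta P\nu$;
\item $\langle h,g\rangle\ge0$;
\item $\nu$ is regular, and so is $\dv\nu$ if $H=\cG$, and each $\omega_{jk}(\nu)$ if
$H=\cD$.
\end{enumerate}
\end{prop}
\end{mdframed}
\begin{proof}
On $H\cap\cH$ consider
\[
J(g)=\tfrac12\|(-\Delta)^{-1/2}(f-g)\|_2^2+\tfrac t2\|\beta(g)\|_2^2,
\qquad\beta(g)=g-\pi_Bg .
\]
This functional is convex and continuous, and it is coercive because $B$ is bounded. Let $g$
be a minimizer. From $J(g)\le J(0)$ we get $t\|\nu\|_2^2\le\|f\|_2^2$. The Euler equation is
$(-\Delta)^{-1}h=tP\nu$. This proves (1), and shows that $P\nu$ has two derivatives in
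$L_2$. We have $\dv\nu=\dv P\nu$ if $H=\cG$, and $\omega_{jk}(\nu)=\omega_{jk}(P\nu)$ if
$H=\cD$. So these functions are regular.

Write the heat semigroup as $T_s=\int\tau_y\,dp_s(y)$, where $\tau_y$ is translation by $y$
and $p_s$ is a symmetric probability measure. For $u,v\in\cH$,
\[
\langle u-T_su,v\rangle=\tfrac12\int\langle\tau_yu-u,\ \tau_yv-v\rangle\,dp_s(y).
\]
Since $\beta$ commutes with translations, \eqref{firm} gives
\[
0\le\langle\nu-T_s\nu,\nu\rangle\le\langle\nu-T_s\nu,g\rangle
=\langle P\nu-T_sP\nu,g\rangle .
\]
Divide by $s$ and let $s\to0$. The right-hand side tends to $t^{-1}\langle h,g\rangle$. By
Plancherel's formula and monotone convergence,
$\sum_n|n|^2\|\widehat\nu(n)\|^2\le t^{-1}\langle h,g\rangle$. This proves (2) and the
regularity of $\nu$.
\end{proof}

\section{Hilbert-valued fields}

Here $|f|=(\sum_k\|f_k\|_\cK^2)^{1/2}$, and the $L_p$-norms are those of $|f|$.

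\begin{mdframed}[skipabove=10pt]
\begin{theo}\label{hilbert}
Let $f\in H$, $0\le\kappa<\lambda$ and $\eps>0$. There is $g\in H$ such that
\[
\|g\|_\infty\le\lambda+\eps,\qquad
|\{f\ne g\}|\le\frac1{\lambda-\kappa}\int(|f|-\kappa)_++\eps .
\]
Consequently $(H\cap L_1,H\cap L_\infty)$ is $K$-closed in $(L_1,L_\infty)$ with
constant~$3$.
\end{theo}
\end{mdframed}

\begin{lemm}\label{step}
Let $f\in H\cap L_2$, $0\le\kappa<\lambda$ and $\eta>0$. There is $g\in H\cap L_2$ such that
\[
\|(|g|-\lambda)_+\|_2\le\eta,\qquad
|\{f\ne g\}|\le\frac1{\lambda-\kappa}\int(|f|-\kappa)_++\eta .
\]
\end{lemm}
\begin{proof}
Apply Proposition~\ref{penal} to $B=\{b:|b|\le\lambda\}$. Then $|\nu|=(|g|-\lambda)_+$, so
$\nu$ vanishes outside $A=\{|g|>\lambda\}$. The derivatives of a regular function vanish
almost everywhere on its zero set. Using this twice in \eqref{local}, we get $h=0$ almost
everywhere outside $A$. Hence
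\[
0\le\langle h,g\rangle\le\int_A(|f|-|g|)\,|g| .
\]
With $w=(|f|-\kappa)_+$, this gives
\[
\lambda(\lambda-\kappa)|A|\le\int_A(|g|-\kappa)|g|\le\int_Aw|g|
\le\lambda\|w\|_1+\|w\|_2\|\nu\|_2 .
\]
It suffices to take $t$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
We may assume $\eps\le1$. Suppose first that $f\in L_2$. Put
\[
g_0=f,\qquad\lambda_0=\kappa,\qquad\lambda_1=\lambda,\qquad
\lambda_{n+1}=\lambda_n+\eps2^{-n}\quad(n\ge1).
\]
Let $g_{n+1}$ be obtained from $g_n$ by Lemma~\ref{step}, with the levels
$\lambda_n<\lambda_{n+1}$ and with $\eta=\eps^28^{-n-1}$. For $n\ge1$ we have
$|\{g_n\ne g_{n+1}\}|\le\eps4^{-n}+\eps8^{-n-1}$. So $(g_n)$ is almost everywhere eventually
constant, and its limit $g$ satisfies the required bound on $|\{f\ne g\}|$. Since
$(|g_n|-\lambda-\eps)_+\to0$ in $L_2$, we have $|g|\le\lambda+\eps$ and $g_n\to g$ in
$L_2$. In particular $g\in H$.

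For general $f$, use Fej\'er means to write $f=\sum_{n\ge0}f_n$ in $L_1$, with
$f_n\in H\cap L_2$ and $\|f_n\|_1\le\eps^24^{-n}$ for $n\ge1$. Apply the first case to
$f_0$, and to each $f_n$, $n\ge1$, with $(0,\eps2^{-n},\eps2^{-n})$ in place of
$(\kappa,\lambda,\eps)$. The resulting fields form a uniformly convergent series. Its sum
$g\in H$ satisfies
\[
\|g\|_\infty\le\lambda+3\eps,\qquad
|\{f\ne g\}|\le\frac{\int(|f|-\kappa)_++\eps^2}{\lambda-\kappa}+3\eps .
\]
As $\eps$ is arbitrary, the first assertion follows. The second is obtained as in
Corollary~\ref{interp}, with $\lambda=3\kappa$ and $\eps\to0$.
\end{proof}

\section{Operator-valued fields}

Let $M$ be a von Neumann algebra with a finite normal faithful trace, not necessarily
normalized. Let $N=L_\infty(\T^d)\bar\otimes M$, and let $\cN=N^{\oplus d}$ carry the sum
trace $\sigma$. Thus $\|f\|_1=\sum_k\|f_k\|_1$ and $\|f\|_\infty=\max_k\|f_k\|_\infty$. We
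take $\cK=L_2(M)$, so that $\cH=L_2(\cN)$, and we now define $H$ inside $L_1(\cN)$ by the
same Fourier condition.

\begin{mdframed}[skipabove=10pt]
\begin{theo}\label{nc}
Let $f\in H$ and suppose that $f=a+e$ with $a\in L_\infty(\cN)$ and $e\in L_1(\cN)$. There
is $g\in H$ such that
\[
\|g\|_\infty\le9\sqrt d\,\|a\|_\infty,\qquad\|f-g\|_1\le14\sqrt d\,\|e\|_1 .
\]
For $H=\cG$ and $M=\mathbb C$, the constant of $K$-closedness of
$(H\cap L_1,H\cap L_\infty)$ is at least $\sqrt d/4$.
\end{theo}
\end{mdframed}

The \emph{rank} $r(x)$ of a measurable operator is the trace of its left support, or
equivalently of its right support. It is subadditive. It takes the place of the measure of
the support in the previous section.

\begin{lemm}\label{rank}
If $x\in L_2(N)$ is regular, then $r(\partial_jx)\le2r(x)$.
\end{lemm}
\begin{proof}
The derivative $y=\partial_jx$ is the $L_2$-limit of difference quotients $y_n$, whose ranks
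are at most $m=2r(x)$. Let $\mu_s$ denote the singular numbers, so that $\mu_s(z)=0$ if and
only if $r(z)\le s$. By \cite[Lemma 2.5]{FK}, for $\eps>0$,
\[
\mu_{m+\eps}(y)\le\mu_m(y_n)+\mu_\eps(y-y_n)\le\eps^{-1/2}\|y-y_n\|_2\longrightarrow0 .
\]
Hence $r(y)\le m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nc}]
Put $\kappa=\|a\|_\infty$ and $\lambda=9\sqrt d\,\kappa$. If $\kappa=0$, take $g=0$.
Otherwise let $B=\{b:\|b\|_\infty\le\lambda\}$, which is a weakly compact subset of $\cH$.

Assume first that $f\in L_2$, so that $e\in L_2$. Let $g,h,\nu$ be given by
Proposition~\ref{penal}, and let $g=u|g|$ be the polar decomposition. We have
$\nu=u(|g|-\lambda)_+$. Indeed, for this operator $g-\nu\in B$ and
\[
\langle\nu,b\rangle\le\lambda\|\nu\|_1=\langle\nu,g-\nu\rangle,\qquad b\in B,
\]
which is \eqref{VI}. Let $q=1_{(\lambda,\infty)}(|g|)$ and
$m=\sigma(q)=r(\nu)=\sum_kr(\nu_k)$.

By \eqref{local} and two applications of Lemma~\ref{rank},
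\[
r(h_k)\le4m\quad(H=\cG),\qquad
r(h_k)\le\sum_j4\big(r(\nu_j)+r(\nu_k)\big)\quad(H=\cD).
\]
In both cases $r(h)\le8dm$. Let $p$ be the supremum of the left and right supports of $h$
and of $\nu$, and let $X=\|pgp\|_2$. Then $h=php$ and $\sigma(p)\le18dm$. Since $p$
dominates $q$ and $uqu^*$, we have $X\ge\|u|g|q\|_2\ge\lambda\sqrt m$. Therefore
\begin{equation}\label{tracep}
\sigma(p)\le18d\,X^2/\lambda^2 .
\end{equation}

Now $0\le\langle h,g\rangle=\langle f-g,pgp\rangle$, and $\|g-\nu\|_\infty\le\lambda$. It
follows that
\[
X^2\le\langle a,pgp\rangle+\langle e,pgp\rangle
\le\kappa\,\sigma(p)^{1/2}X+\lambda\|e\|_1+\|e\|_2\|\nu\|_2 .
\]
By \eqref{tracep}, the first term on the right is at most $\sqrt{18}\,X^2/9\le X^2/2$. Thus
$X^2\le2\lambda\|e\|_1+2\|e\|_2\|\nu\|_2$. As $h=pep+pap-pgp$, we obtain
\[
\|h\|_1\le\|e\|_1+\kappa\,\sigma(p)+\sigma(p)^{1/2}X
\le\|e\|_1+(2+\sqrt{18})\sqrt d\,X^2/\lambda .
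\]
Let $t\to\infty$. Then $\|\nu\|_2\to0$ and $\limsup\|h\|_1\le14\sqrt d\,\|e\|_1$. Since
$g-\nu\in B$, the fields $g$ have a weak cluster point in $B\cap H$. It has the required
properties, because the $L_1$-norm is weakly lower semicontinuous on $\cH$.

For general $f\in H$, there are $f_n\in H\cap L_2$ converging to $f$ in $L_1$. To find them,
take a Fej\'er mean of $f$, approximate its coefficients by elements of $M^d$, and apply
$P$. The first case, applied to $f_n=a+(f_n-a)$, gives $g_n\in B\cap H$ with
$\limsup\|f-g_n\|_1\le14\sqrt d\,\|e\|_1$. A weak cluster point of $(g_n)$ is again a
solution.

For the lower bound, let $R=\lceil\sqrt d\,\rceil$, $n=(R,1,\dots,1)$ and $f=\nabla z^n$.
Separating the first coordinate from the others gives $K_R(f,L_1,L_\infty)\le2R\le4\sqrt d$.
If $f=h+g$ with $h,g\in\cG$, then $\widehat h(n)=\alpha\,in$ and
$\widehat g(n)=(1-\alpha)\,in$ for some scalar $\alpha$. Hence
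\[
\|h\|_1+R\|g\|_\infty\ge|\alpha|(R+d-1)+|1-\alpha|R^2\ge d. \qedhere
\]
\end{proof}

\part{Appendix: the Wiener space}

We prove Theorem~\ref{main} in case (W). Fix $\lambda>0$, and let $\cC_1$ be the set of
elements of $L_1(\mu)$ that have a $\lambda$-Lipschitz representative.

\begin{lemm}
The set $\cC_1$ is closed in $L_1$. The metric projection $\Pi$ of $L_2$ onto
$\cC_1\cap L_2$ extends to a $1$-Lipschitz map from $L_1$ to $\cC_1$.
\end{lemm}
\begin{proof}
Let $g_n$ be $\lambda$-Lipschitz functions converging in $L_1$ and almost everywhere. The
set on which $\limsup g_n$ is finite is Borel, has full measure, and is invariant under
translations by $\ell_2$. The function equal to $\limsup g_n$ on this set and to $0$
elsewhere is a $\lambda$-Lipschitz representative of the limit. So $\cC_1$ is closed.

The set $\cC_1\cap L_2$ is convex and stable under $\min$, $\max$ and addition of constants.
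Hence the proof of Lemma~\ref{comparison} applies, and \eqref{VI} gives
$\int\Pi u\,d\mu=\int u\,d\mu$. For $u,v\in L_2$ we deduce
\[
\int(\Pi u-\Pi v)_+\,d\mu\le\int\big(\Pi\max(u,v)-\Pi v\big)\,d\mu=\int(u-v)_+\,d\mu .
\]
Exchanging $u$ and $v$ gives $\|\Pi u-\Pi v\|_1\le\|u-v\|_1$, and $\Pi$ extends by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case \textup{(W)}]
We show that $g=\Pi f$ is suitable. Let first $f\in C_c^\infty(\R^n)$, and let $E_n$ denote
integration over all coordinates except the first $n$. Then $E_n\Pi f$ is a
$\lambda$-Lipschitz function on $\R^n$, and $\|f-E_n\Pi f\|_2\le\|f-\Pi f\|_2$. By
uniqueness of the nearest point, $\Pi f=E_n\Pi f$. So $\Pi f$ is the projection of $f$ onto
the $\lambda$-Lipschitz functions of the Gaussian space $\R^n$, which is of type (R).
Proposition~\ref{smooth} gives \eqref{sharp}.

If $f_n\to f$ in $L_1$, then $f_n-\Pi f_n\to f-\Pi f$ in $L_1$. Passing to almost everywhere
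convergent subsequences and using Fatou's lemma, we get
\[
\mu(f\ne\Pi f)\le\liminf\mu(f_n\ne\Pi f_n).
\]
By the definition of Sobolev functions this extends \eqref{sharp} to all of them, which is
(1). Applying the same inequality to the sequences that define $\Var(f)$ gives (2).
\end{proof}

\end{document}
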